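\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{predl}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title[Curves and non-algebraic deformations]{Periods of curves and non-algebraic deformations of flat K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact flat K\"ahler manifold carrying a non-zero holomorphic $2$-form. Rogov proved that $X$ belongs to a family of flat K\"ahler manifolds over $\CP^1$ with at most countably many projective members. We give a short elementary proof of this theorem. The family is given by an explicit formula, and every finite parameter with projective fibre is a simple root of one of countably many polynomials of degree at most two.
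\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

A compact complex manifold will be called {\it algebraic} if it embeds holomorphically into a projective space. This property can be lost under arbitrarily small deformations, as happens for abelian varieties of dimension at least two. On the other hand, Kodaira's embedding theorem shows that a compact K\"ahler manifold without non-zero holomorphic $2$-forms is always algebraic.

Rogov \cite{Rog} proved that for a flat K\"ahler manifold one non-zero holomorphic $2$-form $\eta$ suffices to produce non-algebraic deformations. His proof comes from hyperk\"ahler geometry. He converts $\eta$ into an operator $A$, normalises $A$ to get an invariant quaternionic structure transversal to $\Ker\eta$, and forms a twistor space, whose integrability follows from the classical twistor theorem. He then controls the algebraic fibres by means of an $\operatorname{SU}(2)$-action on cohomology, Noether--Lefschetz loci, the Wirtinger theorem, and a study of divisors that are holomorphic for all the complex structures at once. For twistor families of tori there is a related result of Buskin (\cite{Bus}, Theorem 1.2; see also \cite{BI}): no K\"ahler class keeps type $(1,1)$ along the whole family. It offers a shortcut in the second half of Rogov's argument, but one still needs the quaternionic structure, the twistor space and the Noether--Lefschetz loci.

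The purpose of this note is to prove the theorem without any of these tools. We leave $A$ unnormalised and pull back the complex structure by the maps $x\mapsto x+tAx$. The total space is then a quotient of a holomorphic vector bundle, so there is no integrability to check. The pull-back $\eta_t$ of $\eta$ is quadratic in $t$. It vanishes on every complex curve in the fibre over $t$, while a short computation shows that its $t$-derivative has non-zero integral over any compact curve not tangent to $\Ker\eta$. A projective manifold has curves in all directions, and the theorem follows. Neither Hodge theory nor Bieberbach's theorems enter this proof.

Several ideas are borrowed. The operator $A$, the plan of deforming transversally to $\Ker\eta$, and the count over integral classes are in \cite{Rog}. Dividing a vector bundle on $\CP^1$ by a lattice of sections goes back to Blanchard (\cite{Bl}; see also the introduction of \cite{Des}). The form $\eta_t$ is an analogue of the fibrewise symplectic form on a twistor space \cite{HKLR}. The use of curves is suggested by Fujiki's theorem that a very general twistor deformation of an irreducible holomorphic symplectic manifold contains none (see \cite{Huy}, 1.17).

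The rest of this section recalls the one fact about flat manifolds that the proof requires. Section~\ref{main} contains the statement of the theorem, the linear algebra, the construction of the family, and the count of its algebraic fibres.

\subsection{Flat K\"ahler manifolds and their $2$-forms}
All manifolds are connected. We write $V$ for $\CC^n$ with its standard Hermitian product $\langle\cdot,\cdot\rangle$, which is linear in the first argument.

\begin{lemma}\label{flat}
Let $X$ be a compact flat K\"ahler manifold of dimension $n$. Then $X=V/\Gamma$, where $\Gamma$ acts freely and properly discontinuously by maps
\[
\gamma(x)=g_\gamma x+b_\gamma,\qquad g_\gamma\in\operatorname{U}(n),\quad b_\gamma\in V.
\]
Every holomorphic $2$-form on $X$ lifts to a form with constant coefficients on $V$, invariant under the group $G:=\{g_\gamma \mid \gamma\in\Gamma\}$.
\end{lemma}

\begin{proof}
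The universal cover of $X$ is complete, flat and simply connected, hence isometric to a Euclidean space (the Killing--Hopf theorem, \cite{W}, Section 2.4). Its complex structure is orthogonal and parallel, so the cover is $V$. The deck transformations are holomorphic isometries, so they have the stated form. Since $X$ is compact, the lift of a holomorphic form has bounded coefficients, and these are constant by Liouville's theorem. For a constant form, $\Gamma$-invariance means $G$-invariance.
\end{proof}

\section{A family with countably many algebraic fibres}\label{main}

Our goal is the following statement.

\begin{thrm}[Rogov, \cite{Rog}, Theorem 2.1]\label{deformations}
Let $X$ be a compact flat K\"ahler manifold with $H^0(X,\Omega^2_X)\neq0$. There is a proper holomorphic submersion (in particular, a flat smooth family) $\pi\colon\mathcal X\to\CP^1$ whose fibres $X_t:=\pi^{-1}(t)$ have the following properties:
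\begin{itemize}
\item[(1)] every $X_t$ carries a flat K\"ahler metric;
\item[(2)] $X_0\simeq X$;
\item[(3)] $X_t$ is algebraic for at most countably many $t\in\CP^1$.
\end{itemize}
\end{thrm}

Write $X=V/\Gamma$ and fix a non-zero holomorphic $2$-form $\eta$ on $X$. By Lemma~\ref{flat} we may regard $\eta$ as a $G$-invariant alternating $\CC$-bilinear form on $V$.

\subsection{Linear algebra of a $2$-form}
Define an antilinear operator $A\colon V\to V$ by
\[
\eta(u,x)=\langle u,Ax\rangle\qquad\text{for all }u,x\in V.
\]
It is non-zero, and it commutes with $G$ because $G$ preserves both $\eta$ and $\langle\cdot,\cdot\rangle$. Taking $u=x$ and $u=Ax$, we get
\begin{equation}\label{identities}
\langle x,Ax\rangle=0,\qquad \eta(Ax,x)=|Ax|^2.
\end{equation}
The complex subspaces $E:=\Ker A=\Ker\eta$ and $F:=E^\perp$ are $G$-invariant. Also $A(V)\subset F$, since $\langle e,Ax\rangle=\eta(e,x)=0$ for $e\in E$.

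For $t\in\CC$ put
\[
\varphi_t(x):=x+tAx,\qquad \eta_t(x,y):=\eta(\varphi_tx,\varphi_ty),\qquad \dot\eta_t:=\frac{d\eta_t}{dt}.
\]
Thus $\eta_t$ is a polynomial in $t$ of degree at most two. Its coefficients are constant $G$-invariant complex-valued $2$-forms on the real vector space $V$, so they descend to closed forms on $X$.

\begin{lemma}\label{key}
If $\varphi_ty=i\varphi_tx$, then $\eta_t(x,y)=0$ and $\dot\eta_t(x,y)=i\left(|Ax|^2+|Ay|^2\right)$.
\end{lemma}

\begin{proof}
Since $\eta$ is $\CC$-bilinear and alternating, $\eta(\varphi_tx,i\varphi_tx)=0$. For the same reason \eqref{identities} gives $\eta(Au,\varphi_tu)=|Au|^2$ for every $u\in V$. Using $\varphi_ty=i\varphi_tx$ and $\varphi_tx=-i\varphi_ty$, we obtain
\begin{align*}
\dot\eta_t(x,y)&=\eta(Ax,\varphi_ty)-\eta(Ay,\varphi_tx)\\
&=i\,\eta(Ax,\varphi_tx)+i\,\eta(Ay,\varphi_ty)=i\left(|Ax|^2+|Ay|^2\right).\qedhere
\end{align*}
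\end{proof}

\subsection{Construction of the family}\label{construction}
View the homogeneous coordinates $z_0,z_1$ on $\CP^1$ as sections of $\OO(1)$, and let $t=z_1/z_0$. Let $W$ be the total space of the holomorphic vector bundle
\[
(E\otimes\OO)\oplus(F\otimes\OO(1))
\]
on $\CP^1$. The group $G$ acts on $W$ through its actions on $E$ and $F$. A vector $x=e+f\in E\oplus F$ defines a holomorphic section
\[
s_x:=e\otimes1+f\otimes z_0+Af\otimes z_1,
\]
and the map $x\mapsto s_x$ is $\R$-linear and $G$-equivariant.

Suppose that $s_x$ vanishes at a point $[a_0:a_1]$. Then $e=0$ and $a_0f+a_1Af=0$. As $f\perp Af$ by \eqref{identities}, either $f=0$ or $Af=0$. In both cases $f\in E\cap F=0$, so $x=0$. Comparing ranks, we see that
\[
\Phi\colon\CP^1\times V\to W,\qquad (t,x)\mapsto s_x(t),
\]
is an isomorphism of smooth real vector bundles.

Transport the action of $\Gamma$ on the factor $V$ to $W$ by means of $\Phi$. The resulting action is free and properly discontinuous. It is also holomorphic, being given by
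\begin{equation}\label{action}
\gamma\cdot w=g_\gamma w+s_{b_\gamma}(t),\qquad w\in W_t.
\end{equation}
Hence $\mathcal X:=W/\Gamma$ is a complex manifold with a holomorphic map $\pi\colon\mathcal X\to\CP^1$. This map is a proper submersion, because $\Phi$ descends to a diffeomorphism $\CP^1\times X\to\mathcal X$ over $\CP^1$.

Over $\CC\subset\CP^1$ we trivialise $\OO(1)$ by $z_0$. Then $W_t=V$ and $s_x(t)=\varphi_t(x)$. So for $t\in\CC$ the fibre $X_t$ is the smooth manifold $X=V/\Gamma$ with the complex structure $x\mapsto\varphi_t^{-1}(i\varphi_tx)$.

\subsection{Algebraic fibres of the family}
To each class $\beta\in H_2(X,\Z)$ we attach the polynomial
\[
P_\beta(t):=\int_\beta\eta_t,
\]
of degree at most two.

\begin{predl}\label{root}
If $t\in\CC$ and $X_t$ is algebraic, then $P_\beta(t)=0$ and $P'_\beta(t)\neq0$ for some $\beta\in H_2(X,\Z)$.
\end{predl}

\begin{proof}
We identify tangent vectors to $X$ with their lifts to $V$; the number $|Av|$ does not depend on the lift of $v$. Choose $p\in X$ and $v\in T_pX$ with $Av\neq0$. Embed $X_t$ into $\CP^N$, and take $n-1$ hyperplanes through $p$ which cut out in $T_pX_t$ exactly the complex line spanned by $v$. By the implicit function theorem, their intersection with $X_t$ is, near $p$, a smooth curve tangent to $v$. Let $\nu\colon C\to X_t$ be the normalisation of the irreducible component of this intersection through $p$. Then $C$ is a compact Riemann surface, and we put $\beta:=\nu_*[C]$.

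If $a+ib$ is a local holomorphic coordinate on $C$, the vectors $x=\nu_*\partial_a$ and $y=\nu_*\partial_b$ satisfy $\varphi_ty=i\varphi_tx$. By Lemma~\ref{key},
\[
\nu^*\eta_t=0,\qquad \nu^*\dot\eta_t=i\left(|Ax|^2+|Ay|^2\right)da\wedge db.
\]
The expression $|Ax|^2+|Ay|^2$ is non-negative. It is positive at the point over $p$, where $v$ is a real linear combination of $x$ and $y$. Integrating over $C$, we get $P_\beta(t)=0$ and $-iP'_\beta(t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deformations}]
Take the family of Subsection~\ref{construction}. For any $t\in\CP^1$, a basis vector of the fibre of $\OO(1)$ at $t$ identifies $W_t$ with $V$. By \eqref{action}, the group $\Gamma$ then acts on $W_t$ by affine maps with unitary linear parts. So the standard metric descends to $X_t=W_t/\Gamma$, which proves (1). Property (2) holds because $\varphi_0$ is the identity.

By Proposition~\ref{root}, every $t\neq\infty$ with algebraic $X_t$ is a root of a non-zero polynomial $P_\beta$. Such a polynomial has at most two roots, and $H_2(X,\Z)$ is countable because $X$ is compact. This proves (3).
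\end{proof}

\begin{rmk}
Projectivity was used only to find a curve. The proof therefore shows more: for all but countably many $t$, every compact complex curve in $X_t$ is tangent to $\Ker\eta$. If $\eta$ is non-degenerate, these fibres contain no compact curves at all.
\end{rmk}

For completeness we deduce the criterion announced in the abstract of \cite{Rog} (compare Corollary 2.10 there). Its converse direction is independent of Theorem~\ref{deformations} and follows from known results.

\begin{cor}
For a compact flat K\"ahler manifold $X$, each of the following conditions implies the other two:
\begin{itemize}
\item[(1)] $H^0(X,\Omega^2_X)\neq0$;
\item[(2)] $X$ has arbitrarily small non-algebraic deformations;
\item[(3)] $X$ is deformation equivalent to a non-algebraic manifold.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{deformations} gives (1)$\implies$(2), and (2)$\implies$(3) is clear. Suppose that (1) fails, and let $X$ be a fibre of a smooth proper family over a disc. By Bieberbach's theorem (\cite{W}, Theorem 3.3.1), $X$ has a finite Galois covering by a complex torus. The family is topologically trivial, so this covering extends to it. Every deformation of a complex torus, small or not, is a complex torus \cite{Cat}. Thus all fibres are free quotients of tori by a finite group, and averaging a constant metric shows that they are flat K\"ahler. Hodge numbers are constant in a family of compact K\"ahler manifolds, so all fibres have $h^{2,0}=0$ and are algebraic by Kodaira's theorem (see \cite{Vois}, Chapters 7 and 9). Repeating this along a chain of families over discs, we see that (3) fails.
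\end{proof}

\end{document}
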